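# A one-norm proof of the convergence rates for deconvolution on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon and Van Keilegom proved $L^2$ rates for density and regression estimators on $\mathbb S^d$ when the predictor is perturbed by a random rotation. We give a one-page proof of their theorem, for both estimators, every dimension and all three noise regimes. A single second-moment bound, in a norm adapted to the truncation level, controls both the $L^2$ error and the random denominator. The proof also shows that the deconvolution kernel is always real. We use this to answer their open question on variance lower bounds.

## 1. The theorem

### Setting

Let $\nu$ be surface measure on $\mathbb S^d$, $d\ge1$. Put $\omega=\nu(\mathbb S^d)$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. Let $H_l$ be the space of complex spherical harmonics of degree $l$, with orthonormal basis $(B_{lj})_{j\le N_l}$. We use three textbook facts [1, Chapters 2–3].

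- **(H1)** $L^2(\nu)$ is the orthogonal sum of the $H_l$. Each $H_l$ is invariant under rotations and complex conjugation, and $H_0$ consists of the constants.
- **(H2)** $N_l\asymp(1+l)^{d-1}$.
- **(H3)** The Laplace–Beltrami operator $\Delta$ is symmetric on $C^2(\mathbb S^d)$ and equals $-l(l+d-1)$ on $H_l$.

Let $X$ have density $f$ on $\mathbb S^d$, and let $Y=m(X)+\epsilon$ with $E(\epsilon\mid X)=0$. Let $U\in SO(d+1)$ be independent of $(X,\epsilon)$, with known law. We observe $n$ independent copies of $(Y,Z)$, where $Z=UX$.

The matrices $\Phi_l$ with entries
$$(\Phi_l)_{jj'}=E\int\overline{B_{lj}(Ux)}\,B_{lj'}(x)\,d\nu(x)$$
are assumed invertible. For a truncation level $T$, the kernel and the estimators are
$$K(x,z)=\sum_{l\le T}\sum_{j,j'}B_{lj}(x)\,(\Phi_l^{-1})_{jj'}\,\overline{B_{lj'}(z)},$$
$$\hat f(x)=\frac1n\sum_{i=1}^n\operatorname{Re}K(x,Z_i),\qquad 
\hat m(x)=\frac1{n\hat f(x)}\sum_{i=1}^nY_i\operatorname{Re}K(x,Z_i).$$

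The ordinary-smooth, super-smooth and log-super-smooth regimes correspond to
$$\text{(a) }\rho(t)=t^\beta,\qquad
\text{(b) }\rho(t)=t^\alpha e^{\gamma t^\beta},\qquad
\text{(c) }\rho(t)=t^\alpha e^{\gamma t^\beta(\log t-\xi)}.$$
In (a), $\beta\ge0$. In (b) and (c), $\beta,\gamma>0$ and $\alpha,\xi\in\mathbb R$.

The following is Theorem 1 of [7], parts (a)–(c). It gives the rates that [7] names as its primary aim. All references to [7] concern the arXiv version.

**Theorem (Jeon–Van Keilegom).** *Suppose that $\|\Phi_l^{-1}\|_{\rm op}\le c\rho(l)$ for all $l\ge1$, and that $T=T_n\to\infty$ with $n^{-1/2}T^d\rho(T)\to0$. Let $k>d/4$ be an integer, and put*
$$r_n=T^{-4k}+n^{-1}T^d\rho(T)^2.$$

1. *If $f\in C^{2k}$, then $\|\hat f-f\|^2=O_p(r_n)$.*
2. *If also $m\in C^{2k}$, $\inf f>0$ and $E(Y^2\mid X=\cdot)$ is bounded, then $\|\hat m-m\|^2=O_p(r_n)$.*

### Previous work

Density deconvolution was studied on the circle by Efromovich [3] and on $\mathbb S^2$ by Healy, Hendriks and Kim [5]. On $\mathbb S^2$, Kim and Koo [10] proved minimax rates, and Kerkyacharian, Pham Ngoc and Picard [9] treated $L^p$ loss with a different estimator. Jeon, Park and Van Keilegom [6] treated regression on Lie groups, which covers $\mathbb S^1$ and $\mathbb S^3$.

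The only earlier proof of the full theorem that I know is the one in [7]. It has four components:

- a convolution formula and an unbiased-scoring identity (Propositions 1 and 3 there);
- Kalf's theorem [8] on uniform convergence of harmonic expansions;
- a separate supremum estimate, degree by degree and regime by regime, which keeps $\hat f$ away from zero (Proposition 4);
- $L^2$ bias and variance computations for the denominator and then the numerator (Section S.6).

### What is new

One estimate replaces these four components. Fix $s>d/2$ and $T\ge1$. Write $h_l$ for the projection of $h$ onto $H_l$, and define
$$\|h\|_T^2=\sum_l w_l\|h_l\|^2,\qquad w_l=\max(1,l/T)^{2s},$$
$$|h|_s^2=\sum_l l^{2s}\|h_l\|^2,\qquad b_T=\max_{l\le T}\|\Phi_l^{-1}\|_{\rm op}.$$

**Proposition 1.** *The kernel $K$ is real. Moreover, there is a constant $\kappa=\kappa(d,s)$ with the following two properties. Every continuous $h$ satisfies*
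$$\|h\|\le\|h\|_T,\qquad \|h\|_\infty^2\le\kappa T^d\|h\|_T^2.\tag{1}$$
*If $(W,g)$ is $(1,f)$ or $(Y,mf)$, with $EW^2<\infty$ and $g\in L^2(\nu)$, then $\hat g=n^{-1}\sum_iW_iK(\cdot,Z_i)$ satisfies*
$$E\|\hat g-g\|_T^2\le T^{-2s}|g|_s^2+\kappa\,E(W^2)\,\frac{T^db_T^2}{n}.\tag{2}$$

The two numerical hypotheses of the theorem, $k>d/4$ and $n^{-1/2}T^d\rho(T)\to0$, together say exactly that $T^dr_n\to0$. By (1), uniform consistency therefore follows from the rate bound itself.

The tools have precedents. Bandwidth-dependent Sobolev norms are used in this way for smoothing splines by Eggermont and LaRiccia [4, §2]. Describing a deconvolution estimator by its action on test functions follows Comte and Taupin [2, §2.2], and the underlying unbiasedness goes back to Stefanski and Carroll [11]. The contribution here is to combine these ideas into a short proof on the sphere.

Section 2 is the complete proof. It uses no result of [7] or [8]. Section 3 answers the open question of [7, §4.1]. Section 4 rederives the two asymptotic normality theorems of [7]. The confidence-interval theorems of [7] are not reproved.

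## 2. The proof

Let $V=\bigoplus_{l\le T}H_l$, and let $P$ be the orthogonal projection onto $V$. On $V$, the norms $\|\cdot\|_T$ and $\|\cdot\|$ coincide.

### Step 1. The inequality (1)

The first inequality holds because $w_l\ge1$.

The number $\sum_j|B_{lj}(x)|^2$ is the squared norm of evaluation at $x$ on $H_l$. By rotation invariance it does not depend on $x$, so integration shows that it equals $N_l/\omega$. Hence $\|h_l\|_\infty^2\le(N_l/\omega)\|h_l\|^2$, and Cauchy–Schwarz gives
$$\Big(\sum_l\|h_l\|_\infty\Big)^2\le\|h\|_T^2\sum_l\frac{N_l}{\omega w_l}.$$
By (H2) and $2s>d$, the last sum is at most
$$C\Big(T^d+T^{2s}\sum_{l>T}l^{d-1-2s}\Big)\le\kappa T^d.$$
Thus, when $\|h\|_T<\infty$, the series $\sum_l h_l$ converges uniformly. Its sum is $h$ by (H1), and (1) follows.

### Step 2. An identity for the kernel

Put $(Ap)(x)=E\,p(Ux)$. The operator $A$ preserves each $H_l$ and commutes with conjugation. In the orthonormal basis $(\overline{B_{lj}})_j$ of $H_l$, the definition of $\Phi_l$ reads
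$$A\overline{B_{lj}}=\sum_{j'}(\Phi_l)_{jj'}\overline{B_{lj'}}.$$
So $A$ is invertible on $V$, its inverse there has norm $b_T$, and
$$K(x,z)=\sum_{l\le T}\sum_jB_{lj}(x)\,(A^{-1}\overline{B_{lj}})(z).\tag{3}$$
Write $K_z=K(\cdot,z)\in V$. Checking on the basis $\overline{B_{lj}}$ gives
$$\int K_z\,p\,d\nu=(A^{-1}p)(z)\qquad\text{for all }p\in V.\tag{4}$$

### Step 3. The estimate (2)

We use (4) three times.

*The kernel is real.* Take $p=\operatorname{Im}K_z\in V$. The right side of (4) is real, so $\int(\operatorname{Im}K_z)^2d\nu=0$.

*Its size.* Take $p=K_z$ and apply (1) to $A^{-1}K_z\in V$:
$$\|K_z\|^2=(A^{-1}K_z)(z)\le(\kappa T^d)^{1/2}\,b_T\|K_z\|.$$
Hence
$$\|K_z\|^2\le\kappa T^db_T^2.\tag{5}$$

*Its mean.* Since $U$ is independent of $(X,W)$, every $p\in V$ satisfies
$$E\int WK_Z\,p\,d\nu=E\big[W(A^{-1}p)(UX)\big]=E\big[Wp(X)\big]=\int g\,p\,d\nu.$$
Hence
$$E(WK_Z)=Pg.\tag{6}$$

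By (6), $\hat g-Pg$ is an average of $n$ independent centred vectors in $V$. The remainder $g-Pg$ contains only degrees $l>T$. Therefore
$$E\|\hat g-g\|_T^2=\|g-Pg\|_T^2+E\|\hat g-Pg\|^2
\le T^{-2s}|g|_s^2+n^{-1}E\|WK_Z\|^2.$$
Now (5) gives (2), which proves Proposition 1. ∎

### Step 4. Proof of the theorem

Take $s=2k$. For $g\in C^{2k}$, (H3) gives $(\Delta^kg)_l=(-l(l+d-1))^kg_l$, so $|g|_s\le\|\Delta^kg\|<\infty$.

In each regime, $\rho$ is positive and continuous on $[1,\infty)$ and eventually nondecreasing. Since also $\Phi_0=1$, we have $b_T=O(\rho(T))$.

Thus (2) gives $E\|\hat g-g\|_T^2=O(r_n)$ for $g=f$ and, in part 2, for $g=mf$. By (1) and Markov's inequality,
$$\|\hat g-g\|^2=O_p(r_n),\qquad\|\hat g-g\|_\infty^2=O_p(T^dr_n)=o_p(1).\tag{7}$$
This proves part 1.

For part 2, put $a=\inf f>0$ and $g=mf$. By (7), $\hat f\ge a/2$ everywhere with probability tending to one. On that event,
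$$\|\hat m-m\|=\bigg\|\frac{(\hat g-g)-m(\hat f-f)}{\hat f}\bigg\|
\le\frac2a\Big(\|\hat g-g\|+\|m\|_\infty\|\hat f-f\|\Big).$$
The right side is $O_p(r_n^{1/2})$. ∎

**Remark.** The proof needs less than the theorem assumes.

- The rotation $U$ need not have a density.
- The conditional moment bound can be replaced by $EY^2<\infty$.
- It suffices that $f$ and $m$ are continuous with $|f|_s,|mf|_s<\infty$ for some real $s>d/2$.
- The growth of $b_T$ can be arbitrary.

The rate is then $r_n=T^{-2s}+T^db_T^2/n$. The conditions $\inf f>0$ and $T^dr_n\to0$ are needed only for $\hat m$.

## 3. The variance lower bound

Put $v_T(x)^2=E[K(x,Z)^2]$. The limit theorems of [7] assume, for some $q\in[0,d]$, that
$$v_T(x)^2\gtrsim T^q\rho(\eta T)^2\quad\text{as }T\to\infty,\text{ for each }x\text{ and each }\eta\in(0,1).\tag{B}$$
This restates their conditions (B1)–(B3). In regime (c) the constant subtracted from the logarithm is immaterial, since a change in it can be absorbed by changing $\eta$.

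Lemma 2 of [7] verifies (B) with $q=d$ in two cases: $d=1$, and $d=2$ with each $\Phi_l$ a real multiple of the identity. The obstacle there is comparing $\operatorname{Re}K$ with $\operatorname{Im}K$. The authors conjecture that the bound holds for general dimension and noise law.

**Proposition 2.** *Assume $\inf f>0$ and $\|\Phi_l^{-1}\|_{\rm op}\gtrsim\rho(l)$.*

1. *Suppose $\sup_l\|\Phi_l\|_{\rm op}\|\Phi_l^{-1}\|_{\rm op}<\infty$, which is condition (C) of [7]. Then (B) holds with $q=d$ in every dimension.*
2. *Without (C), (B) can fail for every $q\ge0$. This happens on $\mathbb S^2$ with $f$ uniform, $\|\Phi_l^{-1}\|_{\rm op}\asymp\rho(l)=l^4$, and $U$ having a square-integrable density.*

*Proof.* The function $e_{l,x}=\sum_jB_{lj}(x)\overline{B_{lj}}$ represents evaluation at $x$ on $H_l$, and $\|e_{l,x}\|^2=N_l/\omega$. Since $K$ is real and $\nu$ is rotation invariant, (3) gives
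$$v_T(x)^2=E\int K(x,Uy)^2f(y)\,d\nu(y)\ge(\inf f)\sum_{l\le T}\|A^{-1}e_{l,x}\|^2,\tag{8}$$
with equality when $f$ is uniform.

For part 1,
$$\|A^{-1}e_{l,x}\|^2\ge\|\Phi_l\|_{\rm op}^{-2}\,N_l/\omega\gtrsim l^{d-1}\rho(l)^2.$$
Sum over $\eta T\le l\le T$ and use that $\rho$ is eventually nondecreasing.

For part 2, let $G$ have the rotational Laplace law on $SO(3)$, whose Fourier matrices are $(1+l(l+1))^{-1}I_{2l+1}$ (see [5] or [9, §4.2]). Its density is square integrable by Plancherel's formula, since
$$\sum_l(2l+1)^2(1+l(l+1))^{-2}<\infty.$$
Let $R$ be an independent rotation about the vertical axis, through an angle $\theta\in\mathbb R$ with density $e^{-|\theta|}/2$. Put $U=RG$. Its density is a mixture of translates of the density of $G$, so it is also square integrable.

The space $H_l$ has the standard orthonormal basis with longitude factors $e^{\mathrm ij\varphi}$, $|j|\le l$. In this basis $A$ is diagonal, with eigenvalues
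$$(1+l(l+1))^{-1}(1+j^2)^{-1}.$$
Hence $\|\Phi_l^{-1}\|_{\rm op}\asymp l^4$.

Let $x$ be the north pole. Then $e_{l,x}$ is invariant under rotations about the vertical axis, so it has $j=0$. For uniform $f$, (8) gives
$$v_T(x)^2\asymp\sum_{l\le T}(2l+1)(1+l(l+1))^2\asymp T^6.$$
But (B) would require $v_T(x)^2\gtrsim T^{8+q}$. ∎

## 4. Asymptotic normality

Theorems 2 and 3 of [7] follow quickly from the same kernel bounds. The outline is that of [7].

Assume (B), $\|\Phi_l^{-1}\|_{\rm op}\lesssim\rho(l)$ and $T\to\infty$. As in [7], assume that $U$ has a density. Then $\|\Phi_l\|_{\rm op}\to0$ by the Riemann–Lebesgue lemma, so $\rho(t)\to\infty$.

Fix $x$, and write $L=K(x,Z)$ and $v=v_T(x)$. By (B), $v\to\infty$. By (1) and (5),
$$|L|\le M:=\kappa T^db_T,\qquad
\frac{M^2}{nv^2}\lesssim\frac{T^{2d-q}}n\cdot\frac{\rho(T)^2}{\rho(\eta T)^2}.\tag{9}$$

**Density estimation [7, Theorem 2].** *Suppose $Pf(x)\to f(x)$. In regimes (a), (b), (c) respectively, suppose $T^{2d-q}=o(n)$, $T^\beta=O(\log n)$, or $T^\beta=O(\log n/\log\log n)$. Then*
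$$\sqrt n\,\big(\hat f(x)-EL\big)\big/\sqrt{\operatorname{Var}L}\ \Rightarrow\ N(0,1).$$

*Proof.* By (6), $EL=Pf(x)$ is bounded, so $\operatorname{Var}L\sim v^2$.

In regime (a), the last ratio in (9) is constant. In (b) and (c), we have $T=n^{o(1)}$, and that ratio is at most $n^{C(1-\eta^\beta)+o(1)}$ with $C$ independent of $\eta$. Taking $\eta$ close to $1$ gives $M=o(\sqrt n\,v)$ in every regime. The Lindeberg sums therefore vanish for large $n$. ∎

**Regression [7, Theorem 3].** *In regime (a) with $q=d$, suppose that:*

- *$f,m\in C^{2k}$ for an integer $k>d/4$, and $\inf f>0$;*
- *the harmonic expansions of $\Delta^kf$ and $\Delta^k(mf)$ converge absolutely at $x$;*
- *$E(|Y|^{2+\delta}\mid X)$ is bounded for some $\delta>0$, and $E(\epsilon^2\mid X)$ is bounded away from zero;*
- *$T\asymp n^\tau$ with $1/(2\beta+d+8k)\le\tau<1/(2\beta+2d)$.*

*Let $\mu$ and $\sigma^2$ be the mean and variance of $Q=L\,(Y-m(x))$. Then*
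$$\sqrt n\,\big[f(x)(\hat m(x)-m(x))-\mu\big]\big/\sigma\ \Rightarrow\ N(0,1).$$

*Proof.* For $g\in\{f,mf\}$, Step 1 and (H3) give
$$|g(x)-Pg(x)|\le T^{-2k}\sum_{l>T}|(\Delta^kg)_l(x)|=o(T^{-2k}).$$
With (6), this yields
$$\mu=o(T^{-2k}),\qquad \hat f(x)-f(x)=o(T^{-2k})+O_p(v/\sqrt n).$$
The upper bound on $\tau$ makes (7) applicable, so $\hat f(x)\to f(x)$ in probability.

Conditioning on $(X,U)$ gives $\sigma\asymp v$ and $E|Q|^{2+\delta}\lesssim M^\delta v^2$. By (9), $M^2/(nv^2)\lesssim T^d/n\to0$. So Lyapunov's theorem applies to the sample mean $\bar Q$, and $\sqrt n(\bar Q-\mu)/\sigma\Rightarrow N(0,1)$.

At the point $x$,
$$f\,(\hat m-m)-\mu=\frac f{\hat f}\,(\bar Q-\mu)+\mu\,\frac{f-\hat f}{\hat f}.$$
After multiplication by $\sqrt n/\sigma$, the last term is
$$o_p\big(\sqrt n\,T^{-4k-\beta-d/2}\big)+o_p(T^{-2k}).$$
This is $o_p(1)$ by the lower bound on $\tau$, and Slutsky's lemma completes the proof. ∎
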